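\documentclass{amsart}
\usepackage{a4wide,amssymb}

\def\AA{\mathcal A}\def\BB{\mathcal B}\def\DD{\mathcal D}\def\EE{\mathcal E}
\def\FF{\mathcal F}\def\GG{\mathcal G}\def\HH{\mathcal H}\def\NN{\mathcal N}
\def\QQ{\mathcal Q}\def\SS{\mathcal S}\def\TT{\mathcal T}
\def\bZ{\mathbb Z}\def\bS{\mathbb S}\def\Db{D^b}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\thick}{thick}\DeclareMathOperator{\add}{add}
\newcommand\Homb{\Hom^\bullet}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{Hereditary Categories with Serre Duality which have a Directing Object}
\author{Claude}
\date{Autonomous unpublished manuscript}

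\begin{document}

\begin{abstract}
We prove that a connected Ext-finite hereditary abelian category with Serre duality over an algebraically closed field is derived equivalent to the category of representations of a strongly locally finite thread quiver as soon as it has one nonzero projective object or, more generally, one directing object.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$. By a hereditary category we mean a $k$-linear Ext-finite hereditary abelian category. Reiten and Van den Bergh \cite{RV} showed that a connected noetherian hereditary category with Serre duality is generated by preprojective objects whenever it has a nonzero projective. Berg and van Roosmalen \cite{BR} removed the noetherian hypothesis and assumed generation instead. They proved that a hereditary category with Serre duality which is generated by preprojectives is derived equivalent to $\rep Q$ for a strongly locally finite thread quiver $Q$. It is enough for their proof that the $\tau$-orbits of the projectives generate the derived category.

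This leaves open the categories which have some projectives, but too few. Such categories exist: in \cite[Example 4.18]{BR} all projectives lie in one Auslander--Reiten component, and there are nonzero objects orthogonal to that component. We show that the generation hypothesis can be dropped altogether.

\begin{theorem}\label{main}
For a connected hereditary category $\AA$ with Serre duality, the following are equivalent.
\begin{enumerate}
\item $\Db\AA$ has a directing object.
\item $\AA$ is derived equivalent to a hereditary category with a nonzero projective object.
\item $\Db\AA\cong\Db\rep Q$ for a strongly locally finite thread quiver $Q$.
\end{enumerate}
\end{theorem}

An indecomposable object is directing if it lies on no cycle of nonzero nonisomorphisms. A thread quiver is a quiver in which some arrows stand for locally discrete linear orders, and $\rep Q$ is its category of finitely presented representations; see \cite{BRthread}.

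Besides the case treated in \cite{BR}, the implication (1)$\Rightarrow$(3) was known when $\AA$ has a tilting object \cite{HRe}, when $\AA$ is numerically finite (by the classification in \cite{vR16}), and when every indecomposable is directing \cite{vR08}. Chen and Ringel \cite{CR} showed that a directing object makes an algebraic triangulated block hereditary, but did not determine the block. By Theorem \ref{main}, the classification of hereditary categories with Serre duality up to derived equivalence is reduced to categories without directing objects.

The proof has three steps. The first, in \S\ref{s:orth} and \S\ref{s:approx}, gives the following result.

\begin{theorem}\label{introapprox}
Under condition (1), every finite set of objects of $\Db\AA$ lies in a thick subcategory equivalent to the derived category of a finite connected acyclic quiver.
\end{theorem}

These finite quivers may grow without bound, and an object which is projective for one of them need not be directing in $\Db\AA$. The second step deals with this. In \S\ref{s:almost} we study objects $N$ with $\Hom(N,\tau^cN)=0$ for $1\le c\le100$. In \S\ref{s:junction} we use them to show that a branch point at the end of an arbitrarily long tail is represented by a directing object of $\Db\AA$.

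In the third step, \S\ref{s:main}, we collect these branch points into a heart and show that the $\tau$-orbits of its projectives generate. The theorem of Berg and van Roosmalen then applies.

The light cones and hearts used below come from \cite{BR,CR}. Simplifying an object by passing to the kernel of a map $M\to\tau M$ is an idea of van Roosmalen \cite{vR16}. The first half of the proof of Proposition \ref{clear} is modelled on Kerner's results on regular bricks \cite{Ke}. The numerical constants in this paper have not been optimized.

\section{Conventions and Preliminaries}

\subsection{Conventions}

Categories are essentially small. We write $\DD$ for the bounded derived category of a hereditary category with Serre duality, and $\bS=\tau[1]$ for its Serre functor. It is a sum of \emph{blocks}, corresponding to the connected components of the abelian category. Put $\Homb(M,N)=\bigoplus_j\Hom(M,N[j])$ and $\hom=\dim\Hom$, and let $\chi$ be the Euler form. Two classes of objects are \emph{orthogonal} if $\Homb$ vanishes between them in both directions. When one class is $\tau$-stable, one direction suffices.

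The \emph{weight} of an object is
$$w(M)=\sum_{c=1}^{100}\hom(M,\tau^cM).$$
An indecomposable of weight zero is called \emph{almost directing}. It is rigid, hence exceptional \cite{HRi}.

\subsection{Hearts and partial slices}

A \emph{path} $X\rightsquigarrow Y$ is a sequence of indecomposables in which each term receives a nonzero map from the previous one or is its shift by $[1]$. An indecomposable $X$ is directing if and only if there is no path $X\rightsquigarrow\tau X$ \cite[\S3]{BR}. A \emph{partial slice} is a set $\Sigma$ of indecomposables with no path from $\Sigma$ to $\tau\Sigma$.

By a \emph{heart} we mean the heart $\HH$ of a bounded split $t$-structure. It is hereditary and $\Db\HH\cong\DD$. Its indecomposable projectives are the indecomposables $P\in\HH$ with $\tau P\notin\HH$, and they form a partial slice.

Conversely, the successors of a nonempty partial slice $\Sigma$ in a block form the aisle of a heart $\HH_\Sigma$ \cite[Theorem 4.4]{BR}. The set of its indecomposable projectives contains $\Sigma$ and is called the \emph{light cone} of $\Sigma$. A directing object $X$ is simple in $\HH_X$ and maps nontrivially to every object of its light cone \cite[\S4]{BR}.

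A \emph{neighbour} of an indecomposable is an indecomposable joined to it by an irreducible map. If $P$ lies in a partial slice $\Sigma$ and $P\to Y$ is irreducible, then $\Sigma\cup\{Y\}$ or $\Sigma\cup\{\tau Y\}$ is a partial slice. Indeed, otherwise there would be paths $\Sigma\rightsquigarrow\tau Y\rightsquigarrow\tau\Sigma$. Likewise, if $P$ is projective in a heart, then so is $Y$ or $\tau Y$.

We will use the following two theorems.

\begin{theorem}[{\cite[Theorem 7.10]{BR}}]\label{BRthm}
Let $\HH$ be a hereditary category with Serre duality. If the $\tau$-orbits of its projectives generate $\Db\HH$ as a thick subcategory, then $\HH$ is derived equivalent to $\rep Q$ for a strongly locally finite thread quiver $Q$.
\end{theorem}

\begin{theorem}[\cite{HRe}, see also \cite{Ha01}]\label{HRthm}
A connected hereditary category with a tilting object and a directing object is derived equivalent to the representations of a finite acyclic quiver.
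\end{theorem}

\subsection{Perpendicular categories}

Let $E$ be an exceptional object of a heart $\HH$. The category $E^\perp=\{M\mid\Homb(E,M)=0\}$ is the derived category of the hereditary category $\HH\cap E^\perp$ \cite{GL}. Its embedding has a left adjoint $L$ and a right adjoint $R$, given by triangles
$$\Homb(E,M)\otimes E\to M\to LM,\qquad RM\to M\to\Homb(E,M)\otimes\bS E.$$
It has Serre duality, and its translation $\tau'$ satisfies $\tau'L=R\tau$ and $\tau'^{-1}R=L\tau^{-1}$. We use the same notation for exceptional sequences.

\begin{lemma}\label{restrict}
Let $P$ be directing, let $L$ be the projection onto $P^\perp$, and let $M\in\HH_P$. For $c\ge1$, the space $\Hom(LM,\tau'^cLM)$ embeds in the space of maps $f:M\to\tau^cM$ with $\Hom(P,f)=0$.
\end{lemma}

\begin{proof}
Since $P$ is simple projective, $LM$ is a quotient of $M$. The functor $\bar\tau=H^0\tau$ is left exact on $\HH_P$. For $W\in\HH_P$, the triangle defining $R\tau W=\tau'LW$ gives $\bar\tau'LW\subseteq\bar\tau W$. By induction $\bar\tau'^cLM\subseteq\bar\tau^cM$. Composing with this inclusion and with $M\to LM$ gives the embedding.
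\end{proof}

An object is \emph{small} if it lies in a thick subcategory generated by an exceptional sequence. These are the thick subcategories generated by a rigid object of any given heart (see \cite[\S2]{vR16}). Clearly $M$ is small if $LM$ is small in $E^\perp$.

\begin{lemma}\label{small}
If $M$ is small and $P$ is directing, then $M\oplus P$ is small.
\end{lemma}

\begin{proof}
Choose a rigid $G\in\HH_P$ with $M\in\thick G$. By Lemma \ref{restrict} the object $LG$ is rigid, and $M\oplus P\in\thick(P,LG)$.
\end{proof}

\subsection{Finite quivers}

In this subsection $\sigma$ and $\sigma^{-1}$ denote the Auslander--Reiten translations on modules over a path algebra.

\begin{lemma}\label{quiver}
Consider a connected acyclic non-Dynkin quiver with $r$ vertices.
\begin{enumerate}
\item If $U\ne0$ is preprojective and $V\neq0$ is preinjective, then $\Hom(\sigma^{-i}U,V)\ne0$ for some $0\le i<r$.
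\item If $U\neq0$ is regular, then $\Hom(U,\sigma^cU)\ne0$ for some $1\le c\le r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The numbers $\hom(\sigma^{-i}U,V)=\chi(\sigma^{-i}U,V)$ satisfy a linear recurrence of order $r$, given by the Coxeter polynomial. They are nonzero for $i\gg0$, since almost all indecomposable preinjectives are sincere.

(2) Suppose not. Then $\Ext^1(\sigma^iU,\sigma^jU)=0$ for $0\le j\le i\le r$. Let $\GG$ be the torsion class generated by $\sigma U,\dots,\sigma^rU$, and let $B$ be the torsion-free quotient of $U$. Then $\chi(\sigma^iU,B)=0$ for $1\le i\le r$. The recurrence gives $0=\chi(U,B)=\hom(U,B)$, so $U\in\GG$.

As $\sigma^{-1}$ is right exact, it follows that $\sigma^{-n}U\in\GG$ for all $n\ge0$. Since $\Ext^1(\sigma^rU,\GG)=0$, we get $\Hom(U,\sigma^cU)=0$ for all $c>r$. In the tame case this contradicts periodicity. In the wild case it contradicts Baer's theorem that $\Hom(U,\sigma^cU)\ne0$ for $c\gg0$ \cite{Ba}.
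\end{proof}

\begin{lemma}\label{subquiver}
Write $M|$ for the restriction of a representation to a full subquiver. The map $\Ext^1(M,M')\to\Ext^1(M|,M'|)$ is surjective. There are an epimorphism $(\sigma^{-1}M)|\to\sigma^{-1}(M|)$ and a monomorphism $\sigma(M|)\to(\sigma M)|$.
\end{lemma}

\begin{proof}
The first claim follows from the standard resolution. Up to changing the signs of all arrows, $\sigma^{-1}$ is the Coxeter functor \cite{Ga}. This functor is computed one vertex at a time, as the cokernel of a map into a sum indexed by the arrows at that vertex. Projecting away the summands of arrows outside the subquiver gives compatible surjections, by induction over the vertices. The last claim is dual.
\end{proof}

\section{Preprojective objects and their orthogonal}\label{s:orth}

\subsection{Two Serre subcategories}

Let $\HH$ be a heart, and let $\bZ\QQ$ be the union of the $\tau$-orbits of its indecomposable projectives. We write $\TT=\TT(\HH)$ for $\thick\bZ\QQ$, and $\NN=\NN(\HH)$ for the class of objects orthogonal to $\bZ\QQ$. A map $f$ is a \emph{ghost} if $\Homb(V,f)=0$ for all $V\in\bZ\QQ$.

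The objects of $\bZ\QQ$ are directing, and they are shifts of preprojective or preinjective objects of $\HH$. An indecomposable of $\HH$ with a nonzero map to a preprojective is preprojective, and dually. If $M\in\HH$ has no summand in $\TT$, then $\tau^tM\in\HH$ for all $t$. Here and below, summands are understood to be nonzero.

\begin{lemma}\label{serre}
Both $\TT\cap\HH$ and $\NN\cap\HH$ are Serre subcategories of $\HH$. The image of a ghost in $\HH$ lies in $\NN$.
\end{lemma}

\begin{proof}
Subobjects of preprojectives are preprojective, and quotients of preinjectives are preinjective. So the Serre subcategory generated by these objects lies in $\TT$. The sums of shifts of its objects form a thick subcategory, hence it equals $\TT\cap\HH$.

Let $f:M\to M'$ be a ghost with image $T$, and suppose $g:V\to T$ is nonzero with $V$ preprojective. Write $\ker f=K_1\oplus K_2$, where $K_1$ collects the preprojective summands. Since $\Ext^1(V,K_2)=0$, there is an extension $\tilde V$ of $V$ by $K_1$ such that $\tilde V\to V\to T$ lifts to $M$. Now $\tilde V$ is preprojective and $\Hom(\tilde V,f)\ne0$, a contradiction.

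Dually, $T$ has no nonzero map to a preinjective. In particular it has no preprojective or preinjective summand, and Serre duality gives $T\in\NN$. Finally, the inclusion of a subobject into an object of $\NN$ is a ghost, so $\NN\cap\HH$ is closed under subobjects.
\end{proof}

\subsection{Removing maps to $\tau$-shifts}

\begin{proposition}\label{clear}
Let $\SS\subseteq\NN$ be a $\tau$-stable Serre subcategory of $\HH$, let $M\in\HH$ have no summand in $\TT$, and let $C\ge1$. Assume that all maps $M\to\tau^cM$ with $1\le c\le C$ have their image in $\SS$. If $C>1$, assume also that $\End M=k$ and $M\notin\SS$.

Then the intersection $K$ of the kernels of these maps satisfies $M/K\in\SS$ and $\Hom(K,\tau^cK)=0$ for $1\le c\le C$. Moreover $K$ has no summand in $\TT$.
\end{proposition}

\begin{proof}
The object $T=M/K$ embeds in a finite sum of images, so $T\in\SS$. A summand of $K$ in $\TT$ is orthogonal to $T$ and would split off from $M$. The same holds for the kernel of any epimorphism from $M$ to an object of $\SS$. Hence all powers of $\tau$ are exact on the corresponding short exact sequences.

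Let $C>1$. We claim that for $i\ge0$ no nonzero map $\tau^iM\to M$ has its image in $\SS$. This is clear for $i=0$. Let $i>0$, and let $0\ne U\in\SS$ be the image of such a map. As $M$ is indecomposable, $\Ext^1(M/U,U)\ne0$. This gives a nonzero composite
$$\tau^{i-1}M\twoheadrightarrow\tau^{-1}U\to M/U.$$
By the case $i=0$ we have $\Ext^1(\tau^{i-1}M,U)\cong\Hom(U,\tau^iM)^*=0$. So the composite lifts to a nonzero map $\tau^{i-1}M\to M$ with image in $\SS$. The claim follows by induction.

Now let $1\le c\le C$. Every map $\tau^{c-1}M\to T$ vanishes on $\tau^{c-1}K$. To see this, embed $T$ in a sum of objects $\tau^{c'}M$ with $1\le c'\le C$. The components with $c'\ge c$ vanish on $\tau^{c-1}K$ by the definition of $K$, and the others are zero by the claim.

By Serre duality, this says that $\Ext^1(T,\tau^cK)\to\Ext^1(T,\tau^cM)$ is zero. Hence every map $K\to\tau^cK\subseteq\tau^cM$ extends to $M$. The extension vanishes on $K$, so the original map is zero.
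\end{proof}

\begin{corollary}\label{clearcor}
Let $N\in\HH$ be exceptional with $N\notin\NN$, and assume that all maps $N\to\tau^cN$ with $1\le c\le100$ are ghosts. There is a subobject $K\subseteq N$ with $w(K)=0$ and $N/K\in\NN$. Either $K=N\in\TT$, or $K$ has no summand in $\TT$.
\end{corollary}

\begin{proof}
By Lemma \ref{serre} the images of the maps lie in $\NN$. If $N\in\TT$ they vanish. Otherwise apply Proposition \ref{clear}.
\end{proof}

\section{Approximation by finite quivers}\label{s:approx}

\subsection{Shrinking the orthogonal}

\begin{proposition}\label{step}
Let $E\in\HH$ be exceptional, with $\Homb(E,P)\ne0$ for some projective $P$. Put $\HH'=\HH\cap E^\perp$, $\TT'=\TT(\HH')$ and $\NN'=\NN(\HH')$.
\begin{enumerate}
\item An object of $\HH'$ which embeds in some $E^n$ lies in $\TT'$.
\item $\NN'$ is $\tau$-stable, $\tau'=\tau$ on $\NN'$, and $\NN'$ is contained in $\NN$ and orthogonal to $E$.
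\item $\NN'\cap\HH$ is a Serre subcategory of $\HH$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P'$ be any projective of $\HH$. The object $H^{-1}(LP')$ is zero unless $E$ is projective, and in that case it is projective. By adjunction $H^0(LP')$ is projective in $\HH'$. Thus $LP'\in\TT'$.

The object $\Homb(E,P)\otimes\bS E$ lies in $\HH$. So $H^0(RP)\subseteq P$ is projective, and by adjunction $H^1(RP)$ is injective in $\HH'$. Thus $RP\in\TT'$. Applying $L$ to the triangle defining $RP$ now gives $L\tau E\in\TT'$.

(1) This is clear if $E$ is projective. Otherwise $L\tau E$ is the middle term of the almost split sequence ending in $E$. If $K\in\HH'$ embeds in $E^n$, the embedding lifts to $(L\tau E)^n$, because $\Ext^1(K,\tau E)\cong\Hom(E,K)^*=0$. Apply Lemma \ref{serre}.

(2) For $T\in\NN'$ we have $\Homb(\tau E,T)=\Homb(L\tau E,T)=0$. So $\tau^{-1}T\in E^\perp$, and hence $\tau^{-1}T=\tau'^{-1}T$. Also $\Homb(P',T)=\Homb(LP',T)=0$ for every projective $P'$. The assertions follow.

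(3) Let $U\subseteq T\in\NN'\cap\HH$. Since $\Hom(E,U)=0$, there is an exact sequence $0\to U\to LU\to E^n\to0$. The induced map $LU\to T$ has image $T_1\in\NN'$. Its kernel $K$ meets $U$ trivially, so it lies in $\TT'$ by (1). Therefore $LU=K\oplus T_1$. As $\Hom(T_1,E)=0$, we get $T_1\subseteq U$, and so $U=T_1$.
\end{proof}

\subsection{All objects are small}

\begin{theorem}\label{approx}
If $\DD$ is a block with a directing object, then every object of $\DD$ is small.
\end{theorem}

\begin{proof}
Write $\HH\ge\HH'$ if $\HH'$ is obtained from $\HH$ by finitely many steps as in Proposition \ref{step}. Put
$$\NN_\infty(\HH)=\bigcap_{\HH\ge\HH'}\NN(\HH').$$
This class is $\tau$-stable and meets $\HH$ in a Serre subcategory. It is orthogonal to every exceptional $E\in\HH$ outside $\NN(\HH)$. This is clear if $E\in\TT(\HH)$, and otherwise some $\tau$-shift of $E$ defines a step.

A \emph{reduction} of $M\in\HH$ is a pair $(\HH',M')$, where $\HH\ge\HH'$ and $M'\in\HH'$ has no summand in $\TT(\HH')$. We require that $M'$ is reached from $M$ by the projections $L$ of the steps, interleaved with maps whose cone lies in the current $\TT$. By Proposition \ref{step}(1) we can discard $H^{-1}(LM)$, so a reduction exists along every sequence of steps. By Lemma \ref{small}, $M$ is small if $M'$ is.

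The cone of $M\to M'$ is orthogonal to $\NN(\HH')$. This has two consequences.
\begin{enumerate}
\item[(a)] A summand of $M'$ in $\NN(\HH')$ is a summand of $M$.
\item[(b)] Let $\nu(\HH',M')$ be the dimension of the space of maps $M'\to\tau'M'$ with image in $\NN(\HH')$. If $M$ has no summand in $\TT(\HH)$, this equals the dimension of the space of maps $M\to\tau M$ with image in $\NN(\HH')$.
\end{enumerate}
For (b), note that $\NN(\HH')\cap\HH$ is a Serre subcategory of both hearts. The second space is therefore the colimit of $\Hom(M,T)$ over all maps $\tau^{-1}T\to M$ with $T$ in this subcategory, and the first is the same colimit for $M'$.

\emph{Claim: an object $M\in\HH$ without summands in $\NN(\HH)$ is small and orthogonal to $\NN_\infty(\HH)$.}

Choose a reduction minimizing first $\nu$ and then $\dim\Ext^1(M',M')$. By (a) we may rename it $(\HH,M)$. Suppose some $f:M\to\tau M$ is not a ghost. Then $\Hom(P,\tau^tf)\ne0$ for a projective $P$ and some $t$. Let $\bar M$ be the quotient of $\tau^tM$ by the trace of $P$. We have
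$$\Ext^1(\bar M,\bar M)\hookrightarrow\Ext^1(\tau^tM,\bar M)\cong\Hom(\bar M,\tau^{t+1}M)^*,$$
and $\tau^tf$ does not factor through $\bar M$. So $\tau^{-t}\bar M$, with its summands in $\TT$ removed, is a reduction with the same $\nu$ and a smaller $\Ext^1$. This is a contradiction.

Hence all maps $M\to\tau M$ have their image in $\NN(\HH)$. By (b) and the minimality of $\nu$, the images lie in $\NN_\infty(\HH)$. Proposition \ref{clear} with $C=1$ gives a rigid $K\subseteq M$ with $M/K\in\NN_\infty(\HH)$.

Let $K_1$ be the sum of the indecomposable summands of $K$ outside $\NN(\HH)$. These are exceptional, hence orthogonal to $\NN_\infty(\HH)$. So $K_1$ splits off from $M$, with complement in $\NN(\HH)$. Thus $M=K_1$, which proves the claim.

Now fix a heart $\HH$ with a nonzero projective, and let $\HH\ge\HH'$. Let $M\in\HH$ be an indecomposable outside $\NN_\infty(\HH')$. Choose $\HH'\ge\HH''$ with $M\notin\NN(\HH'')$. By (a) and the claim, a reduction of $M$ to $\HH''$ is orthogonal to $\NN_\infty(\HH'')\supseteq\NN_\infty(\HH')$. Hence so is $M$. Thus $\NN_\infty(\HH')$ is a sum of blocks of $\DD$. It contains no projective of $\HH$, so it is zero.

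Given any $M\in\HH$, we can therefore find $\HH\ge\HH'$ such that no summand of $M$ lies in $\NN(\HH')$. By (a) and the claim, $M$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introapprox}]
Add to the given objects a directing object $X$, together with finitely many objects connecting their summands to $X$. By Theorem \ref{approx} all of these lie in a thick subcategory generated by a rigid object. Apply Theorem \ref{HRthm} to its block containing $X$.
\end{proof}

\subsection{Working with approximations}

From now on $\DD$ is a block with a directing object. The subcategories $\EE$ given by Theorem \ref{introapprox} form a directed set. Fix an ultrafilter on it containing all the sets $\{\EE\mid\EE\supseteq\EE_0\}$; the phrase \emph{almost all} refers to this ultrafilter. A quantity which takes only finitely many values is constant for almost all $\EE$.

Any finite set of paths or Auslander--Reiten triangles of $\DD$ lies in almost all $\EE$. In particular, a finite set is a partial slice in $\DD$ if and only if it is one in almost all $\EE$.

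The directing objects of $\EE$ form components $\bZ\Delta$ of its Auslander--Reiten quiver, where $\Delta=\Delta_\EE$ is the graph of the quiver \cite{Ha88}. Every partial slice of $\EE$ extends to a \emph{slice}. This is a set which lies in one such component, has one object for each vertex, and consists of the indecomposable projectives of a heart of $\EE$.

A directing object of $\DD$ determines a vertex of $\Delta$. The ball of any given radius around this vertex is the same for almost all $\EE$. Counting edges with multiplicity, we call a vertex a \emph{leaf} if it has degree $1$ and a \emph{junction} if it has degree at least $3$. We say that $\DD$ is \emph{of type $A$}, or \emph{Dynkin}, if almost all $\Delta_\EE$ are.

\begin{lemma}\label{cutting}
Let $\Sigma$ be a finite partial slice and $L$ the projection onto $\Sigma^\perp$.
\begin{enumerate}
\item For almost all $\EE$, the blocks $\BB$ of $\Sigma^\perp$ correspond to the components of $\Delta\setminus\Sigma$, and the component of $\BB$ is the graph of $\EE\cap\BB$.
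\item Let $\Sigma^+\supseteq\Sigma$ be a partial slice meeting the $\tau$-orbit of every neighbour of $\Sigma$. Then $L$ gives a bijection between the partial slices of $\DD$ containing $\Sigma^+$ and those of $\Sigma^\perp$ containing $L(\Sigma^+\setminus\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\Sigma$ to a slice of $\EE$. Then $\EE\cap\Sigma^\perp$ is the derived category of the quiver with $\Sigma$ deleted. Each component contains one of the finitely many neighbours of $\Sigma$. The resulting partition of these neighbours can only get coarser as $\EE$ grows, which gives (1).

Two slices containing $\Sigma^+$ are related by reflections at vertices outside $\Sigma^+$, and likewise in $\Sigma^\perp$. These vertices are not adjacent to $\Sigma$, so the reflections commute with $L$. This gives (2) inside $\EE$.

For a projective $P\notin\Sigma$ of a slice, $LP$ is the quotient of $P$ by the trace of $\Sigma$. So $P$ is the cocone of the minimal left $\add\Sigma[1]$-approximation of $LP$. The inverse bijection is therefore independent of $\EE$.
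\end{proof}

For a block $\BB$ of $\Sigma^\perp$ we always use the approximations $\EE\cap\BB$.

\begin{lemma}\label{typeA}
If $\DD$ is of type $A$, then the light cone of any nonempty finite partial slice $Z$ generates $\DD$.
\end{lemma}

\begin{proof}
We use the polygon model of type $A_n$. Indecomposables are pairs of integers $(a,b)$ with $a<b<a+n+1$, paths give the product order, and $\tau(a,b)=(a-1,b-1)$. A connected thick subcategory consists of the pairs with both entries in a given $(n+1)$-periodic subset, and it has the same description in terms of that subset.

Thus there is a path $(a,b)\rightsquigarrow\tau(a',b')$ exactly when $a<a'$ and $b<b'$, whether we work in the subcategory or in the ambient category. So the light cone of $Z$ in $\EE$, which generates $\EE$, is contained in the light cone of $Z$ in every $\EE'\supseteq\EE$. Hence it is contained in the light cone in $\DD$.
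\end{proof}

\section{Almost directing objects}\label{s:almost}

\subsection{Gaps}

A vertex is \emph{heavy} if it lies in a connected non-Dynkin full subgraph with at most $10$ vertices, and \emph{light} otherwise. A \emph{fork} is a junction of degree $3$ which is adjacent to two leaves, and whose third arm begins with two vertices of degree $2$.

\begin{lemma}\label{fork}
In a connected non-Dynkin graph, a junction $y$ at distance at most $1$ from a light vertex is a fork.
\end{lemma}

\begin{proof}
The graph has more than $10$ vertices. Choose a connected full subgraph on $10$ vertices containing the light vertex and three edges at $y$. It must be $D_{10}$. Suppose a vertex within distance $2$ of $y$ had a further neighbour. Exchanging the far end of the long arm for that neighbour would produce a non-Dynkin graph containing the light vertex.
\end{proof}

In the next statement, the quiver of a partial slice is given by chosen bases of the spaces of irreducible maps.

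\begin{proposition}\label{gap}
Let $\Sigma$ be a partial slice with at most $11$ objects whose quiver is connected and not Dynkin. Let $N$ be almost directing, and consider the modules $N(t)=\Hom(\tau^{-t}\Sigma,N)$ over this quiver. There are $a\in\bZ\cup\{-\infty\}$ and $b\in\bZ\cup\{\infty\}$ with $b-a\ge89$ and the following properties.
\begin{enumerate}
\item $N(t)=0$ for $a<t<b$.
\item If $t\le a$ and $V\ne0$ is preinjective, then $\Hom(N(t-i),V)\ne0$ for some $0\le i\le10$.
\item If $t\ge b$ and $U\ne0$ is preprojective, then $\Hom(U,N(t+i))\ne0$ for some $0\le i\le10$.
\end{enumerate}
\end{proposition}

\begin{proof}
For any finite range of $t$ we may work in some $\EE$ and extend $\Sigma$ to a slice. Then $N(t)$ is the restriction of $H^0(\tau^tN)$. Lemma \ref{subquiver} gives
\begin{equation}\label{epi}
N(t-1)\twoheadrightarrow\sigma^{-1}N(t),\qquad\sigma N(t)\hookrightarrow N(t+1).
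\end{equation}
Since $w(N)=0$, it also gives $\Ext^1(N(t),N(s))=0$ for $0\le t-s<100$. Together these yield
\begin{equation}\label{vanish}
\Hom(\sigma^{-i}N(s),\sigma N(t))=0\qquad\text{for $i\ge0$ and $0\le t-s+i<100$}.
\end{equation}
By Lemma \ref{quiver}(2), no $N(t)$ has a regular summand.

By \eqref{epi}, the set of $s$ for which $N(s)$ has a preprojective summand is closed downwards. Let $a$ be its supremum. If $a=\infty$, then $N(0)$ has a quotient $\sigma^{-s}U_s$ for every $s\ge0$, with $U_s\ne0$ preprojective. This is impossible, as the dimensions of these modules tend to infinity. Dually, $N(t)$ has a preinjective summand exactly when $t\ge b$, for some $b>-\infty$.

Lemma \ref{quiver}(1) and \eqref{vanish} exclude $s\le a$ and $t\ge b$ with $0\le t-s<89$. So $b-a\ge89$, and (1) holds. Statements (2) and (3) follow from \eqref{epi} and Lemma \ref{quiver}(1).
\end{proof}

Let $Y$ be a heavy directing object, and take $\Sigma$ containing $Y$. Apply (2) and (3) to the injective and the projective at $Y$. We find that the function $t\mapsto\hom(\tau^{-t}Y,N)$ has exactly one maximal run of at least $11$ consecutive zeros. We call this run the \emph{gap} of $N$ at $Y$. It contains the interval $(a,b)$ for every choice of $\Sigma$, so it has at least $88$ elements.

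\begin{corollary}\label{shift}
Let $Z$ be a finite partial slice and $Y$ a heavy directing object, lying in the same component $\bZ\Delta$ for almost all $\EE$. Then $Z\cup\{\tau^tY\}$ is a partial slice for some $t$.
\end{corollary}

\begin{proof}
Let $P\in Z$. In $\EE$, the gap of $P$ at $Y$ is $(s,\infty)$, where $s$ is maximal with $\tau^{-s}Y\rightsquigarrow P$. The gap in $\DD$ supplies a fixed run of $11$ zeros, so $s$ is bounded above independently of $\EE$.

Hence there is a fixed $t_1$ such that $\tau^{-t}Y\not\rightsquigarrow\tau Z$ for $t\ge t_1$. Dually, there is a fixed $t_2$ such that $Z\not\rightsquigarrow\tau^{1-t}Y$ for $t\le t_2$. In each $\EE$ some $t$ satisfies both conditions, and by monotonicity we can choose it between $t_1$ and $t_2$. One value then works for almost all $\EE$.
\end{proof}

\begin{definition}
A directing object $X$ is a \emph{front} for $N$ if $\Hom(X,N)\ne0$ and $\Hom(\tau^{-c}X,N)=0$ for $1\le c\le50$.
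\end{definition}

If $N$ is almost directing and the front $X$ is heavy, the vanishing holds for $1\le c\le88$.

\subsection{Tails}

In this subsection we work inside one $\EE$ which is not of type $A$. Let $X$ be a directing leaf, at distance $\ell$ from the nearest junction. We call this junction the \emph{first junction} of $X$, and the walk to it the \emph{tail} of $X$.

Let $X=[0,0]\to[0,1]\to\dots\to[0,\ell]$ be the beginning of the light cone of $X$. Define the \emph{tail objects}
$$[a,b]=\tau^{-a}[0,b-a]\quad(0\le b-a\le\ell),\qquad S_i=[i,i],\qquad J_t=[t,t+\ell].$$
The objects $S_t,\dots,S_{t+\ell}$ generate a category of type $A_{\ell+1}$, in which $[a,b]$ is the interval module with socle $S_a$ and top $S_b$. The set $\{X,[a,b]\}$ is a partial slice exactly when $a\le0\le b$.

In the heart $\HH_X$ of $\EE$, the objects $S_0,\dots,S_\ell$ are the simple modules along the tail. Write $J_0\to W_1,\dots,J_0\to W_n$ for the arrows leaving the junction, so $n\ge2$. There are exact sequences
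\begin{equation}\label{mesh}
0\to J_0\to[1,\ell]\oplus\bigoplus_iW_i\to J_1\to0,\qquad 0\to J_0\to\bigoplus_iW_i\to S_{\ell+1}\to0.
\end{equation}

\begin{lemma}\label{sign}
Let $\EE$ be non-Dynkin and $N$ indecomposable. Suppose $\Hom(S_i,N)\ne0$ and $\Hom(S_{i'},N[j])\ne0$, where $j>0$ and $|i-i'|\le\ell+1$. Then $j=1$ and $N=[a,b]$ with $i\le a\le b<i'$.
\end{lemma}

\begin{proof}
By Serre duality there are nonzero maps $S_i\to N\to S_{i'-1}[1-j]$. So $j=1$, and $N$ lies between $S_i$ and $S_{i'-1}$ in $\bZ\Delta$.
\end{proof}

\begin{proposition}\label{tail}
Assume that the first junction is heavy. Let $N$ be almost directing with front $X$, and let $G$ be the gap of $N$ at $J_0$.
\begin{enumerate}
\item $\inf G\le11$ and $\sup G\ge-\ell$.
\item If no shift of $N$ is a tail object, then $\min G=1$, and $\Homb(S_i,N)=0$ for $1\le i\le\ell+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
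(1) Choose $\Sigma$ as in Proposition \ref{gap}, meeting the tail in $J_0\to[1,\ell]\to\dots\to[m,\ell]$ with $1\le m\le10$. Let $V$ be the simple injective module at the last of these vertices. The space $\Ext^1(V,N(t))$ is the cokernel of
$$\Hom([t+m,t+\ell],N)\to\Hom([t+m-1,t+\ell],N).$$
This cokernel embeds in $\Hom(S_{t+m-1},N)$. So $\Hom(N(t),\sigma V)=0$ for $1\le t\le11$, and Proposition \ref{gap}(2) gives $a<11$.

Next choose $\Sigma$ meeting the tail in $[0,\ell-m]\to\dots\to J_0$. Let $U$ be the cokernel of the first of these maps, which is a preprojective module. The space $\Hom(U,N(t))$ is a quotient of $\Hom(S_{t+\ell-m+1},N)$, so it vanishes for $11-\ell\le t\le21-\ell$. Proposition \ref{gap}(3) gives $b>11-\ell$.

(2) By Lemma \ref{sign}, the nonzero spaces $\Homb(S_i,N)$ with $t\le i\le t+\ell$ all sit in a single degree. Hence
\begin{equation}\label{sum}
\hom(J_t,N)=\sum_{i=t}^{t+\ell}\hom(S_i,N).
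\end{equation}
So $G$ avoids $[-\ell,0]$. By (1), $G\subseteq[1,\infty)$ and $11\in G$. Since $X$ is a front, \eqref{sum} shows that $\Hom(S_i,N)=0$ for $1\le i\le\ell+11$. Thus $\min G=1$. The other degrees vanish by Lemma \ref{sign}.
\end{proof}

\section{The junction at the end of a tail}\label{s:junction}

This section is devoted to the following theorem.

\begin{theorem}\label{junction}
Assume that $\DD$ is not of type $A$, and let $X$ be a directing leaf. There is an object $Y$ such that $\{X,Y\}$ is a partial slice and $Y$ represents the first junction of $X$ for almost all $\EE$.
\end{theorem}

Call $(\DD,X)$ a \emph{counterexample} if there is no such $Y$. In that case $(\DD,\tau^tX)$ and $(\DD^{\rm op},\bS X)$ are counterexamples too. The notation $\ell$, $[a,b]$, $S_i$, $J_t$ depends on $\EE$, and statements involving it are meant for almost all $\EE$.

\subsection{Cuts}

Let $(\DD,X)$ be a counterexample. A \emph{cut} is an object of $\DD$ which equals some $[a,b]$ with $a\le0\le b$ and $b-a<\ell$. The neighbours $[a-1,b]$ and $[a,b+1]$ of a cut are again cuts, since otherwise they would be a choice of $Y$. In particular $\ell$ is unbounded.

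\begin{lemma}\label{start}
The block $\DD$ is not Dynkin, the first junction is heavy, and there is an exceptional object $N_0$ receiving nonzero maps from both $X$ and $\tau X$.
\end{lemma}

\begin{proof}
By \eqref{mesh}, we can take for $N_0$ the object $J_0$ of any fixed, sufficiently large $\EE_0$. If $\DD$ were Dynkin, almost all $\EE$ would be of type $D$, with $X$ at the end of the long arm. The only indecomposable there receiving nonzero maps from $S_0$ and $S_{-1}$ is $J_0$. Then $Y=N_0$ would satisfy the theorem. So $\DD$ is not Dynkin, and Lemma \ref{fork} shows that the first junction is heavy.
\end{proof}

\begin{lemma}\label{pin}
No indecomposable $N$ satisfies $\Hom(X,N)\ne0$ and $\Homb(S_i,N)=0$ for $1\le i\le\ell+1$. Every object in the light cone of $X$ is a cut.
\end{lemma}

\begin{proof}
Suppose such an $N$ exists. Put $d=\hom(X,N)$, and let $\phi:N\to(\bS X)^d$ be the universal map. We compute in the heart $\HH_X$ of $\EE$.

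Both $N$ and the image $N_1$ of $\phi$ have dimension $d$ at the junction. The first sequence in \eqref{mesh} gives $\sum_i\hom(W_i,N)=d$, so $\hom(W_i,N_1)<d$ for some $i$. The simple top $S$ of $W_i$ then has $\chi(S,N_1)<0$. Therefore $S$ embeds in the cokernel of $\phi$, which is injective. So $\bS W_i$ is a summand of the cone of $\phi$.

This cone does not depend on $\EE$. Hence $W_i$, and then its neighbour $J_0$, is the same object for almost all $\EE$. Now $Y=J_0$ satisfies the theorem, a contradiction.

An object of the light cone which is not a cut is either $J_0$ or lies beyond the junction. The first is excluded by assumption. In the second case it satisfies the conditions on $N$.
\end{proof}

Let $W=[a,b]$ be a cut, and let $\DD_W$ be the block of $W^\perp$ containing the leaf $X_W=L[a,b+1]$. By Lemma \ref{cutting}, the pair $(\DD_W,X_W)$ is a counterexample, and its cuts lift to cuts for $X$. The objects $S_i$ for $X_W$ are
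$$S'_i=S_{b+1+i}\ \ (i\ge0),\qquad S'_{-1}=[a-1,b],\qquad S'_{-i}=S_{a-i}\ \ (i\ge2).$$

\subsection{Positive objects}

An exceptional object $N$ with $\Hom(X,N)\ne0$ is called \emph{positive} if neither $N$ nor $\bS^{-1}N$ is a cut. This notion is self-dual. By Lemma \ref{sign} it is equivalent to the following condition:
\begin{equation}\tag{P}
\text{for every cut $[a,b]$ and all $a\le i\le b$, the space $\Homb(S_i,N)$ sits in degree $0$.}
\end{equation}
Condition (P) is unchanged when $X$ is replaced by $\tau^tX$. The object $N_0$ of Lemma \ref{start} is positive.

Suppose $N$ satisfies (P), and put $u(i)=\hom(S_i,N)$. Let $W=[a,b]$ be a cut. Applying $\Homb(S'_i,-)$ to the triangle $W^n\to N\to LN$ shows that $LN$ satisfies (P) for $X_W$. The corresponding numbers are
\begin{equation}\label{push}
u'(0)=u(a)+\dots+u(b+1),\qquad u'(i)=u(b+1+i),\qquad u'(-i)=u(a-i)\qquad(i>0).
\end{equation}

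\begin{lemma}\label{frontexists}
If there is a counterexample, then there is one in which $X$ is a front for a positive almost directing object.
\end{lemma}

\begin{proof}
Choose a counterexample and a positive $N$ of minimal weight. Suppose that some map $N\to\tau^cN$ with $1\le c\le100$ is not a ghost for $\HH_X$. It is then nonzero on $\Hom(W,N)$ for some $W=\tau^tP$, with $P$ in the light cone of $X$. By Lemma \ref{pin}, $W$ is a cut for $\tau^tX$. Lemma \ref{restrict} and \eqref{push} show that $LN$ has a positive summand of smaller weight, a contradiction.

So Corollary \ref{clearcor} applies. Let $K'$ be an indecomposable summand of the resulting $K\subseteq N$ with $\Hom(X,K')\ne0$. We check that $K'$ is positive, which is clear if $K=N$. Otherwise $K'$ is not projective, so it is not a cut. Nor is it of the form $[a,-1][1]$ for a cut $[a+1,0]$, since the inclusion $K'\to N$ would violate (P). We may therefore assume $w(N)=0$.

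Put $p=u(-1)+\dots+u(-50)$. If $u(1)=\dots=u(50)=0$, then $X$ is a front. If $p=0$, then $\bS X$ is a front in the opposite category. Otherwise pass to the cut $W=X$. The object $LN$ has weight zero, and
$$\dim\End LN=\chi(N,LN)=1+u(0)u(1).$$

If $u(1)=0$, then $LN$ is indecomposable. By \eqref{push}, $p$ is unchanged and the first $i>0$ with $u(i)\ne0$ drops by one.

If $u(1)\ne0$, then $LN$ is decomposable. Each summand $N'$ receives a nonzero map from $X_W=\tau^{-1}X$, for otherwise $\Ext^1(N',X)=0$ and $N'$ would split off from $N$. So all indecomposable summands are positive, and by \eqref{push} one of them has a smaller value of $p$. The process therefore terminates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{junction}]
Take a counterexample and an object $N$ as in Lemma \ref{frontexists}. By Proposition \ref{tail}(2) and Lemma \ref{pin}, some shift of $N$ is a tail object. As $\Hom(X,N)\ne0$, we have $N=[a,b][1]$ or $N=[a,b]$.

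Suppose $N=[a,b][1]$. Its gap at $J_0$ is $(-\infty,a]$, so $a\ge-\ell$ by Proposition \ref{tail}(1). Then $\Hom([a,b],S_{-1})\ne0$ forces $b=-1$. So $\bS^{-1}N=[a+1,0]$ is a cut, contradicting positivity.

Suppose $N=[a,b]$. If $b\le\ell$, then $a=0$ and $N$ is a cut or equals $J_0$. Both are excluded, so $b>\ell$. The gap is $(b-\ell,\infty)$, so $b-\ell\le10$. Now $S_b$ is either $N$ or the cone of an irreducible map to $N$. Hence $S=S_{\ell+1}$ is the same object for almost all $\EE$.

By \eqref{mesh} we have $d=\hom(X,S)>0$. Consider the universal map $\phi:S\to(\bS X)^d$ in the heart $\HH_X$ of $\EE$. The map $\tau\phi$ is a nonzero map from the simple module $S_\ell$ to a module, so its cone is a module. It follows that $\ker\phi$ is projective. Since $\Hom(X,\ker\phi)=0$, the map $\phi$ is injective.

It is not surjective, because $\bS X$ is not preprojective. It is bijective at all vertices of the tail, including the junction. Thus its cone has a summand $\bS W$, where $W$ lies in the light cone of $X$ beyond the junction. The same $W$ occurs for almost all $\EE$, contradicting Lemma \ref{pin}.
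\end{proof}

\section{Categories with a directing object}\label{s:main}

\subsection{Complete hearts}

\begin{definition}
A heart with a nonempty set $\QQ$ of indecomposable projectives is \emph{complete} if the following hold.
\begin{enumerate}
\item[(C1)] For all $P\in\QQ$ and $r\ge0$ there is a finite $\Gamma\subseteq\QQ$ such that, for almost all $\EE$, every junction reached from $P$ by a walk through at most $r$ junctions belongs to $\Gamma$.
\item[(C2)] For every finite $\Gamma\subseteq\QQ$, the blocks of type $A$ of $\Gamma^\perp$ lie in $\thick\QQ$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{inherit}
If $\HH$ is complete, then so are $\tau^t\HH$ and $\HH^{\rm op}$. For $P\in\QQ$, each block of $\HH'=\HH\cap P^\perp$ is complete, and $\TT(\HH')\subseteq\TT(\HH)$.
\end{lemma}

\begin{proof}
The case of $\tau^t\HH$ is clear. For $\HH^{\rm op}$, use $\bS$ and the fact that the equivalence $L:{}^\perp\Gamma\to\Gamma^\perp$ changes objects only by objects of $\thick\Gamma$.

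The indecomposable projectives of $\HH'$ are the $LP'$ with $P'\in\QQ\setminus\{P\}$. Indeed, the universal extension of a projective of $\HH'$ by $P$ is projective in $\HH$. Deleting $P$ from $\Delta$ turns only boundedly many junctions into non-junctions, which gives (C1). Applying $L$ to (C2) for $\Gamma\cup\{P\}$ gives (C2) for $\HH'$. Finally, $\TT(\HH)\cap P^\perp$ is stable under $\tau'=R\tau$ and $\tau'^{-1}=L\tau^{-1}$.
\end{proof}

\begin{lemma}\label{echo}
Let $\{P,P'\}$ be a partial slice. In any slice of $\EE$ containing it, the number of junctions on a directed path from $P$ to $P'$ is bounded independently of $\EE$.
\end{lemma}

\begin{proof}
Let $p(x,y)$ be the number of directed paths from $x$ to $y$. Evaluating the Euler form on dimension vectors gives
$$\chi(P,P')-\chi(\bS P,P')=\sum_{x\to y}\bigl(p(P,y)\,p(x,P')-p(P,x)\,p(y,P')\bigr).$$
Every term is nonnegative. A term is positive if its arrow meets an interior vertex of the given path without lying on it. The left side does not depend on $\EE$.
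\end{proof}

\begin{proposition}\label{exists}
A block with a directing object has a complete heart.
\end{proposition}

\begin{proof}
We construct increasing partial slices $\QQ_n$ and increasing finite subsets $\Sigma_n\subseteq\QQ_n$, starting with $\Sigma_0=\{X\}$ for a directing $X$.

Once $\Sigma_n$ is given, add one representative of the $\tau$-orbit of each neighbour of $\Sigma_n$ not yet represented. The projections of the neighbours to a block $\BB$ of $\Sigma_n^\perp$ form a finite partial slice, which we call the \emph{boundary} of $\BB$. In each newly created block of type $A$, extend the boundary to its light cone and lift the result by Lemma \ref{cutting}. This defines $\QQ_n$. Blocks of type $A$ are not modified at later stages.

To define $\Sigma_{n+1}$, let $\BB$ be a block of $\Sigma_n^\perp$ not of type $A$, with boundary $Z$. Consider in turn each leaf $X'\in Z$ whose tail, including its first junction, contains no other vertex of $Z$. We add a representative of this junction to the current partial slice of $\BB$, unless it is already there. This is possible in every case:
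\begin{itemize}
\item If the junction is at bounded distance from $Z$, take successive neighbours and keep only the last.
\item If it is heavy, use Theorem \ref{junction} and Corollary \ref{shift}.
\item Otherwise Lemma \ref{fork} shows that $\BB$ is of type $D$ and $Z=\{X'\}$, and Theorem \ref{junction} suffices.
\end{itemize}
Let $\Sigma_{n+1}$ consist of $\Sigma_n$ and the lifts of all these boundaries and junctions.

Consider a walk from $\Sigma_n$ to a component of $\Delta\setminus\Sigma_{n+1}$ not of type $A$. After its last visit to $\Sigma_n$, it enters a component of $\Delta\setminus\Sigma_n$ at a boundary vertex. Either this vertex is a junction of $\Delta$, or it is a leaf of the component and the walk follows its tail to the next junction of $\Delta$. In both cases the walk meets a junction in $\Sigma_{n+1}\setminus\Sigma_n$. Iterating, we obtain:
\begin{itemize}
\item[($*$)] a walk from $\Sigma_n$, or from a type $A$ component of $\Delta\setminus\Sigma_n$, to a component of $\Delta\setminus\Sigma_{n+r}$ not of type $A$ meets at least $r$ junctions.
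\end{itemize}

Let $\HH$ be the heart defined by the partial slice $\bigcup_n\QQ_n$, and let $\QQ$ be its set of indecomposable projectives. Each $P'\in\QQ$ is a successor of an object of some $\QQ_n$. By Lemma \ref{echo} and ($*$), for large $n$ the vertex of $P'$ lies in $\Sigma_n$ or in a type $A$ component of its complement. A junction of $\Delta$ inside such a component is a neighbour of $\Sigma_n$. So (C1) follows from ($*$).

Let $\FF_n$ be the sum of the blocks of $\Sigma_n^\perp$ not of type $A$. By Lemma \ref{typeA}, ${}^\perp\FF_n\subseteq\thick\QQ$. We have just seen that a finite $\Gamma\subseteq\QQ$ lies in ${}^\perp\FF_n$ for large $n$. Then $\FF_n\subseteq\Gamma^\perp$, and no block of $\FF_n$ can lie inside a block of type $A$. So the type $A$ blocks of $\Gamma^\perp$ lie in ${}^\perp\FF_n$. This is (C2).
\end{proof}

\subsection{Generation}

\begin{proposition}\label{generate}
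If $\HH$ is a complete heart of a block $\DD$, then $\TT(\HH)=\DD$.
\end{proposition}

\begin{proof}
If $\DD$ is Dynkin, the statement follows from (C1) and (C2), since deleting the junction, if there is one, leaves only graphs of type $A$.

Suppose $\TT\ne\DD$. Choose $\EE$ containing a projective and an object outside $\TT$. A slice of $\EE$ through this projective has an arrow joining an object in $\TT$ to an object outside $\TT$. So there is an exceptional $N\in\HH$ which lies in neither $\TT$ nor $\NN$.

Call such a triple $(\DD,\HH,N)$, with $\HH$ complete, \emph{bad}. In a bad triple $\DD$ is not Dynkin, and $\Homb(V,N)$ sits in degree $0$ for every $V\in\bZ\QQ$. We are free to replace $\HH$ by $\tau^t\HH$.

\smallskip
\emph{Step 1: there is a bad triple with $N$ almost directing.}
Choose a bad triple of minimal weight. Suppose that a map $N\to\tau^cN$ with $1\le c\le100$ is not a ghost. We may assume that it is nonzero on $\Hom(P,N)$ for some $P\in\QQ$. Let $\HH'=\HH\cap P^\perp$. By Lemma \ref{restrict}, $LN$ is rigid of smaller weight.

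By Lemma \ref{inherit}, some indecomposable summand $N'$ of $LN$ lies outside $\TT(\HH')$. It also lies outside $\NN(\HH')$. Otherwise Proposition \ref{step}(2) would make it a summand of $N$ lying in $\NN$. So a shift of $N'$ gives a bad triple of smaller weight, a contradiction.

Corollary \ref{clearcor} therefore applies, and a summand of $K$ outside $\NN$ is as required. From now on all bad triples have $w(N)=0$.

\smallskip
\emph{Step 2: there is a bad triple with a heavy front in $\bZ\QQ$.}
Suppose that $N$ is orthogonal to all heavy objects of $\bZ\QQ$. We may assume $\Hom(X,N)\ne0$ for some $X\in\QQ$. Take $\Gamma$ from (C1) for $X$ and $r=2$, and let $\Gamma_h$ be its set of heavy objects. Then $N$ lies in the block of $\Gamma_h^\perp$ containing $LX$.

Light junctions are forks, and a walk without repetitions passes through at most two forks. So every junction of $\Delta$ in the corresponding component belongs to $\Gamma$. Deleting $\Gamma\cup\{X\}$ from this component leaves graphs of type $A$. By (C2) we get $N\in\TT$, a contradiction.

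Hence the gap of $N$ at some heavy object of $\bZ\QQ$ is not all of $\bZ$. After passing to the opposite category if necessary, it is bounded below. This gives a heavy front.

\smallskip
\emph{Step 3: moving a front.}
For a front $X\in\bZ\QQ$ of degree $m$, put
$$\mu(X)=\hom(\tau X,N),\qquad\varphi(X)=\mu(X)-(m-1)\hom(X,N).$$
We describe two operations.

(a) Let $X\to Z\to\tau^{-1}X$ be the Auslander--Reiten triangle, and pass to $\FF=(\tau^{-1}X)^\perp$. This category contains $N$ and $Z=LX$. By Lemmas \ref{restrict} and \ref{inherit} we again have a bad triple. Choose an indecomposable summand $X'$ of $Z$ with $\Hom(X',N)\ne0$.

Suppose $\Hom(\tau^{-c}X,N)=0$ for $1\le c\le e$. For $c<e$ we then have $\tau^cN\in\FF$, so $\tau'^cN=\tau^cN$. Hence $\Hom(\tau'^{-c}X',N)=0$ for $1\le c<e$.

Moreover, $\tau'Z=R\tau Z$ sits in a triangle $\tau'Z\to\tau Z\to X^{m'}$ with $m'=\hom(\tau Z,X)\ge m$. Since $\hom(\tau Z,N)=\mu(X)+\hom(X,N)$, we obtain
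$$0\le\mu(X')\le\varphi(X)\le\mu(X).$$

(b) Suppose that the front $X$ is a leaf with heavy first junction. We may assume $X\in\QQ$. By (C1) the junction is represented by some $Y\in\QQ$, so $Y=J_j$ with $-\ell\le j\le0$.

No shift of $N$ is a tail object. Otherwise, by Corollary \ref{shift}, it would form a partial slice with some $\tau^tY$. Its projection to $(\tau^tY)^\perp$ would then lie in a block of type $A$, giving $N\in\TT$ by (C2).

So Proposition \ref{tail}(2) applies in almost all $\EE$. The gap of $N$ at $Y$ in $\DD$ contains a fixed run $t_0,\dots,t_0+10$, and this forces $j+t_0\ge1$. Thus $j$ is bounded, and $J_0=\tau^jY$ is a fixed object of $\bZ\QQ$. It is a front and a heavy junction. By \eqref{sum},
$$\hom(J_0,N)=\hom(X,N),\qquad\mu(J_0)=\mu(X)+\hom(X,N).$$
As $J_0$ has degree at least $3$, we get $\varphi(J_0)<\mu(X)$.

\smallskip
\emph{Step 4: the contradiction.}
By Step 2 and (b), some bad triple has a heavy front $X$ which is not a leaf. Choose one with $\varphi(X)$ minimal. Its vanishing extends to $c=88$, so we can apply (a) four times in succession. Each time we obtain a front with $\mu\le\varphi(X)$.

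None of these four fronts is a heavy non-leaf, since such a front has $\varphi<\mu$. By (b), none is a leaf with heavy first junction. All the blocks that occur are non-Dynkin. Lemma \ref{fork} now leaves the following possibilities.
\begin{itemize}
\item If a front is a light non-leaf, the next one is a leaf. Otherwise it would have been a fork, and its new block would be $A_3$.
\item If a front is a leaf with light first junction, it is one of the two leaves at a fork. The next front is that fork, and the one after it is the first vertex of the third arm. This last vertex is a leaf with heavy first junction.
\end{itemize}
So one of the four fronts is of an excluded kind. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). By Propositions \ref{exists} and \ref{generate}, $\Db\AA$ has a heart $\HH$ such that the $\tau$-orbits of its projectives generate $\Db\AA\cong\Db\HH$. Theorem \ref{BRthm} gives (3). The category $\rep Q$ is hereditary and has enough projectives \cite{BRthread}, so (3) implies (2). An indecomposable projective object is directing, so (2) implies (1).
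\end{proof}

\begin{corollary}
Let $\AA$ be a connected hereditary category with Serre duality. Either $\AA$ is derived equivalent to $\rep Q$ for a strongly locally finite thread quiver $Q$, or $\tau$ restricts to an autoequivalence of every hereditary heart in $\Db\AA$.
\end{corollary}

\begin{proof}
If the first alternative fails, then by Theorem \ref{main} no heart has a nonzero projective. Hence no heart has a nonzero injective either, and every heart is stable under $\tau$ and $\tau^{-1}$.
\end{proof}

\end{document}
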